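# Thickened out loops with a convergent holonomy: the Kauffman bracket to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Bartolo, Gambini, Griego and Pullin proposed thickened out loops as a gauge covariant regularization of the Chern–Simons states of quantum gravity, and showed that they give a finite self-linking number. We evaluate the Chern–Simons expansion on such objects to all orders, with the base point at infinity. Their thickening is finite at every order, but it loses diffeomorphism invariance at the second. We construct a different thickened out loop, whose power-series holonomy converges and is gauge covariant for every smooth connection of compact support. On it the expansion equals the framed knot invariant exactly, at finite thickness and without counterterms.

## 1. Introduction

The purpose of this paper is to find a smeared loop that respects gauge covariance and diffeomorphism invariance and also gives a meaning to the Chern–Simons wavefunctions.

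Extended loops [2] were introduced to regularize these wavefunctions. Schilling [3] found that their holonomies need not be gauge covariant. In response, Di Bartolo, Gambini, Griego and Pullin [1] proposed to average the logarithms of a two-parameter family of loops and exponentiate the result. They verified that the self-linking number is finite on this object and left the higher coefficients open. Its holonomy is defined by analytic continuation with the principal branch of the logarithm, because the power series can diverge. Gambini, Pullin and Skirzewski [4] later developed the same prescription for $SU(N)$.

For ordinary knots and tangles the Chern–Simons expansion is understood to all orders [5–9], and we will use that theory. Invariants of vector fields have also been obtained from it, through long-time limits along orbits [10]. We know of no evaluation of the thickened out loops of [1,4] beyond first order.

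We will prove three results for a knotted tube whose base point is at infinity.

a) On the thickened out loop of [1], every Feynman integral converges absolutely. However, the second coefficient is not diffeomorphism invariant. We compute the anomaly.

b) Replacing the average of logarithms by a barycenter in the extended group removes the anomaly to all orders.

c) There is a thickened out loop that is free of the anomaly to all orders and whose power-series holonomy converges, and is covariant, for every smooth connection of compact support. The same object works for all compact simple gauge groups.

Result c) is the main one. In section 2 we fix notation and state the results on tangles that we need. In section 3 we prove finiteness and reduce the evaluation on a tube to a calculation on the gauge group. Section 4 completes a) and proves b), and section 5 proves c).

## 2. Extended loops and Chern–Simons theory

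### 2.1 Tubes and strand series

A multitensor ${\bf X}=(X^0,X^{\mu_1},X^{\mu_1\mu_2},\dots)$, with $\mu_i=(a_i,x_i)$, has the power-series holonomy

$$U_A({\bf X})=\sum_{n\ge0}X^{\mu_1\dots\mu_n}A_{\mu_1}\cdots A_{\mu_n}.$$

The product is $({\bf X}\times{\bf X}')^{\mu_1\dots\mu_n}=\sum_kX^{\mu_1\dots\mu_k}X'^{\mu_{k+1}\dots\mu_n}$, with unit ${\bf I}$. The differential constraint reads

$$\frac{\partial}{\partial x_i^{a_i}}X^{\mu_1\dots\mu_n}=\big(\delta(x_i-x_{i-1})-\delta(x_i-x_{i+1})\big)X^{\mu_1\dots\hat\mu_i\dots\mu_n}.$$

Since our base point is at infinity, the terms with $x_0$ or $x_{n+1}$ are absent. The solutions form an algebra under $\times$. As in [1], we call a solution with $X^0=1$ an extended loop. Those that also obey the algebraic (shuffle) constraint form the extended group, which is the exponential of a linear space, the extended Lie algebra [2].

A *tube* is a smooth embedding $\varphi$ of the cylinder $\{(s,z)\in\mathbb R^2\times\mathbb R:|s|\le2\}$ in $\mathbb R^3$ that is the identity for $|z|\ge\ell$, for some $\ell$. Its *strands* are the curves $\gamma_s(z)=\varphi(s,z)$ with $|s|\le1$, and ${\bf X}_s$ denotes their multitangents. The tube determines a framed long knot $K$, whose framing number $f$ is the linking number of any two strands. Every framed knot arises in this way. A *profile* is a smooth function $\rho\ge0$ of unit integral, supported in $|s|\le1$.

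All our thickenings are built from terms

$$\int ds_1\cdots ds_p\;k(s_1,\dots,s_p)\,({\bf X}_{s_{i_1}}-{\bf I})\times\cdots\times({\bf X}_{s_{i_n}}-{\bf I}),\tag{1}$$

with $k$ integrable. The indices $i_j$ may repeat. We call $n$ the degree of the term. Its entries of rank less than $n$ vanish.

A *strand series* is a formal sum of a multiple of ${\bf I}$ and finitely many terms (1) of each positive degree. In a product, each factor keeps its own integration variables. Inverses, logarithms and exponentials are defined by their power series. Every strand series defines a multitensor that satisfies the differential constraint.

The thickened out loop of [1,4] is the strand series

$${\bf X}_{\log}=\exp\int ds\,\rho(s)\log{\bf X}_s .\tag{2}$$

### 2.2 The perturbative expansion

Let $G$ be a compact simple group and $T_a$ an orthonormal basis of its Lie algebra $\mathfrak g$. We regard the $T_a$ as left invariant vector fields and put $C=\sum_aT_aT_a$. Fix an irreducible representation $V$, and identify elements of $G$ with their matrices in $V$. The eigenvalues of $C$ in $V$ and in the adjoint representation are $c_V$ and $c_A$.

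The Chern–Simons state evaluated on an extended loop is

$$\Psi({\bf X})=\sum_nX^{\mu_1\dots\mu_n}\langle A_{\mu_1}\cdots A_{\mu_n}\rangle,\qquad \psi({\bf X})=\frac{{\rm tr}\,\Psi({\bf X})}{\dim V}.\tag{3}$$

The correlators are the Landau gauge ones, in the configuration space form of [6,7]. They are sums over uni-trivalent graphs, each of whose components has a leg. An edge $e$ contributes $u_e^*\omega$, where $u_e$ is the unit vector between its ends and $\omega$ is the rotation invariant form of unit area on the sphere. A graph with $2m$ vertices, legs included, carries the factor $h^m$, where $h$ is a formal coupling. The order $h^m$ therefore involves only ranks $n\le2m$. We add no point splitting and no counterterm to (3).

Placing the legs on $p$ distinct strands gives the usual tangle series

$$Z(\gamma_{s_1},\dots,\gamma_{s_p})\in U(\mathfrak g)^{\otimes p}[[h]].$$

For one strand, $Z=1+\frac h2{\rm Wr}(\gamma_s)\,C+O(h^2)$, where ${\rm Wr}$ is the writhe (the Gauss self-integral). We use three known facts.

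**(i) Invariance** ([7,8]; [9], chapters 12 and 13). There is a series $a(h)=h/2+O(h^3)$ such that, for long tangles with self-linking numbers $f_i$,

$$Z^{\rm fr}=\prod_i\exp\big[(f_i-{\rm Wr}_i)\,a(h)\,C^{(i)}\big]\;Z$$

is invariant under compactly supported framed isotopies. The Bott–Taubes anomaly appears here as a multiple of $C$ because it is a combination of diagrams with two legs [11].

**(ii) Duplication** ([9], Theorem 13.12). For distinct $s_1,\dots,s_p$,

$$Z^{\rm fr}(\gamma_{s_1},\dots,\gamma_{s_p})=\Delta^{(p)}Z^{\rm fr}(K),$$

where $\Delta^{(p)}$ is the iterated coproduct. The positions $s_i$ do not matter. By functoriality, changing them conjugates the left side by an invariant tensor, and invariant tensors commute with the right side.

**(iii) Identification** [11,12]. $Z^{\rm fr}(K)$ acts on $V$ as a scalar $\psi_K$. This is the framed quantum group invariant at coupling $2a(h)$, normalized to one on the trivial knot. For the fundamental representation of $SU(2)$, with $T_a=-i\sigma_a/2$, it is the Kauffman bracket

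$$\psi_K=q^{3f/4}\,{\rm Jones}_K(q),\qquad q=e^{-a(h)},$$

with the appropriate mirror convention for the Jones polynomial.

## 3. Wavefunctions on thickened out loops

### 3.1 Finiteness to all orders

Convergence for fixed strands is known. We need a bound that survives when strands approach each other. The method is the semi-algebraic one familiar from [13].

**Lemma 1.** *Fix a tube and a graph with legs on $p$ strands. The integral of $|\bigwedge_eu_e^*\omega|$ over the positions of all vertices is bounded uniformly in the distinct points $s_1,\dots,s_p$.*

*Proof.* Let $N$ be the number of vertices, and divide the shell $1<|s|<2$ of the tube into $N+1$ concentric shells. In any configuration, one of them contains no vertex. We may fix that shell, since there are finitely many choices. We may likewise fix the type of each vertex:

- type A: inside the empty shell, with $|z|\le\ell$;
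- type B: inside it, with $\ell<|z|\le\ell+1$;
- type C: all others.

We use tube coordinates $y=(s,z)$ for inside vertices and Euclidean coordinates for outside ones. For types B and C the coordinates are therefore Euclidean.

We claim that each $u_e$ is a function with bounded derivatives of a bounded semi-algebraic function $\xi_e$ of the coordinates. There are three cases.

*Both ends are of type B or C.* Take $\xi_e=u_e$.

*One end is of type A and the other of type A or B.* Take $\xi_e=(y,y',n)$ with $n=(y-y')/|y-y'|$. The cylinder is convex, so

$$\varphi(y)-\varphi(y')=|y-y'|\,Jn,\qquad J=\int_0^1d\varphi\big(y'+t(y-y')\big)\,dt .$$

On the compact closure of the range of $\xi_e$, the vector $Jn$ never vanishes. For $y\ne y'$ this is injectivity of $\varphi$, and for $y=y'$ it is invertibility of $d\varphi$. Hence $u_e=Jn/|Jn|$ is smooth on that closure.

*One end $y$ is of type A and the other end $x$ is of type C.* Their distance is bounded below. With $r=(1+|x|^2)^{1/2}$, take $\xi_e=(y,x/r,1/r)$. Then $u_e$ is the direction of $\varphi(y)/r-x/r$, whose length is bounded below. This proves the claim.

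Let $d$ be the dimension of the domain of integration. By the chain rule, the integrand is at most a constant times a finite sum of terms $|d\xi^{1}\wedge\dots\wedge d\xi^{d}|$, where the $\xi^j$ are components of the $\xi_e$.

By the area formula, the integral of such a term is at most the volume of the bounded range of $(\xi^1,\dots,\xi^d)$ times the largest number of regular preimages of a point. Regular preimages are isolated points of a fiber. In a semi-algebraic family the number of connected components of the fibers is uniformly bounded [13]. Including $s_1,\dots,s_p$ among the parameters of the family gives the result. ∎

Now insert a term (1) in (3). Up to a null set, the $s_i$ are distinct and the legs on each strand are totally ordered. Each order in $h$ is thus a finite sum of the integrals of Lemma 1, integrated against $k$.

It follows that **every Feynman integral of every strand series converges absolutely**. In particular this holds for ${\bf X}_{\log}$, which answers the finiteness question left open in [1].

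### 3.2 Reduction to a single knot

Define

$$w(s)={\rm Wr}(\gamma_s)-f,\qquad \nu_s=\exp\big[w(s)\,a(h)\,C\big].$$

The function $w$ is bounded, by Lemma 1. The operator $\nu_s$ is a bi-invariant formal differential operator on $G$, and $\nu_s1=1$.

To the term (1) we associate the matrix function

$$F(g_1,\dots,g_p)=(g_{i_1}-1)\cdots(g_{i_n}-1)$$

and the *reduction*

$$\int ds_1\cdots ds_p\;k(s_1,\dots,s_p)\,\big[\nu^{(1)}_{s_1}\cdots\nu^{(p)}_{s_p}F\big](g,\dots,g).\tag{4}$$

We regard (4) as a formal series in $h$ and $x=\log g$.

Give $x$ weight one and $h$ weight two. Since $C$ has order two, $\nu_s$ never lowers the weight. A term of degree $n$ therefore reduces to a series of weight at least $n$. Hence (4) extends linearly to a map $R$ on all strand series, with $R{\bf I}=1$.

Different factors of a product have different integration variables, and so are acted on by different operators in (4). This gives two rules:

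$$R({\bf P}\times{\bf P}')=R{\bf P}\;R{\bf P}',\tag{5}$$

$$R\int ds\,\rho(s)\,\Lambda({\bf P},{\bf X}_s)=\int ds\,\rho(s)\,\big[\nu_s\Lambda(R{\bf P},u)\big]_{u=g}.\tag{6}$$

In (6), ${\bf P}$ has constant term ${\bf I}$, $\Lambda$ is a noncommutative power series around $({\bf I},{\bf I})$, and $\nu_s$ acts on $u$ only.

For a differential operator $D$, write $\langle D,F\rangle$ for the value of $DF$ at the identity.

**Lemma 2.** *For every strand series, $\Psi({\bf P})=\langle Z^{\rm fr}(K),R{\bf P}\rangle$. In particular, $R{\bf P}=g$ implies $\Psi({\bf P})=\psi_K\,1$.*

*Proof.* Consider a term (1) and fix the order of the legs on each strand. One must sum over the ways of distributing the legs of a strand among the factors that contain that strand. By the Leibniz rule, the resulting color factor is the ordered product of the corresponding vector fields $T_a$, applied to $F$ at the identity. Therefore the term contributes

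$$\int ds_1\cdots ds_p\;k\,\langle Z(\gamma_{s_1},\dots,\gamma_{s_p}),F\rangle .$$

Lemma 1 justifies the order of integration. By (i) and (ii),

$$Z(\gamma_{s_1},\dots,\gamma_{s_p})=\big(\Delta^{(p)}Z^{\rm fr}(K)\big)\,\nu_{s_1}^{(1)}\cdots\nu_{s_p}^{(p)} .$$

The coproduct is dual to restriction to the diagonal of $G^p$. This proves the formula for one term.

The coefficient of $h^m$ in $Z^{\rm fr}(K)$ is an operator of order at most $2m$. A series of weight at least $n$ therefore contributes only at orders $h^m$ with $2m\ge n$, and we may sum over the terms. ∎

The writhes, and with them all the dependence on the background metric, are now contained in $R{\bf P}$. Our task is to find thickenings with $R{\bf P}=g$.

## 4. Averages in the extended Lie algebra

### 4.1 The anomaly of the logarithmic thickening

Let $\bar w=\int ds\,\rho(s)w(s)$. We will show that

$$\psi({\bf X}_{\log})=\psi_K+\frac{c_Ac_V}{12}\,f\,\bar w\,h^2+O(h^3).\tag{7}$$

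By (5) and (6), $R{\bf X}_{\log}=e^{x+\delta}$, where $x+\delta=\int ds\,\rho(s)\,\nu_sx$ takes values in $\mathfrak g$. The Baker–Campbell–Hausdorff formula gives

$$Cx=\sum_a\frac{d^2}{dt^2}\Big|_{t=0}\log(e^xe^{tT_a})=\frac16\sum_a[T_a,[T_a,x]]+O(x^2)=\frac{c_A}6\,x+O(x^2).$$

Hence $\delta=\frac1{12}c_A\bar w\,h\,x$, up to terms of weight at least four. Since ${\rm tr}\,\delta=0$,

$${\rm tr}\,(e^{x+\delta}-e^x)=\frac{c_A\bar w\,h}{12}\,{\rm tr}\,x^2+(\text{weight}\ge5).$$

The remainder contributes $O(h^3)$ in Lemma 2. From $Z^{\rm fr}(K)=1+\frac12fhC+O(h^2)$ we obtain

$$\langle Z^{\rm fr}(K),{\rm tr}\,x^2\rangle=fh\,c_V\dim V+O(h^2).$$

This proves (7). For the fundamental representation of $SU(2)$ the extra term is $f\bar wh^2/8$.

To see that this term is not invariant, take the straight tube with one full twist, $\varphi(s,z)=(e^{i\theta(z)}s,z)$, where $\theta$ increases from $0$ to $2\pi$. Here $f=1$. We apply the relation ${\rm Lk}={\rm Tw}+{\rm Wr}$ [14] with the radial normal vector and find

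$$w(s)=-\frac1{2\pi}\int\frac{\theta'(z)\,dz}{\sqrt{1+|s|^2\theta'(z)^2}} .$$

Any two such tubes are related by a compactly supported isotopy of $\mathbb R^3$, namely a rotation through the difference of the angles, cut off at large radius. Yet for every profile, $\bar w$ tends to $-1$ when the twist is stretched out and to $0$ when it is compressed.

So (2) is finite but does not give a diffeomorphism invariant wavefunction. The first order calculation of [1] cannot detect this.

### 4.2 The barycenter

In (2) the logarithms are taken around the identity. The cure is to take them around the average itself. This leads to the group barycenter of Buser and Karcher, which has also been studied for iterated integrals [15]. Put ${\bf B}_0={\bf I}$ and

$${\bf E}_j=\int ds\,\rho(s)\log({\bf B}_j^{-1}\times{\bf X}_s),\qquad{\bf B}_{j+1}={\bf B}_j\times\exp{\bf E}_j .$$

The first iterate ${\bf B}_1$ is ${\bf X}_{\log}$.

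**Theorem 1.** *Each entry of ${\bf B}_j$ is constant for large $j$. The limit ${\bf B}$ satisfies the differential and algebraic constraints, and $\Psi({\bf B})=\psi_K\,1$ to all orders.*

*Proof.* By induction, ${\bf E}_j$ belongs to the extended Lie algebra and ${\bf B}_j$ to the extended group. With ${\bf L}_s=\log({\bf B}_j^{-1}\times{\bf X}_s)$ we have

$${\bf E}_{j+1}=\int ds\,\rho(s)\log\big(e^{-{\bf E}_j}\times e^{{\bf L}_s}\big).$$

The linear terms cancel, and every other term is a commutator containing both ${\bf E}_j$ and ${\bf L}_s$. Thus ${\bf E}_j$ starts at rank at least $j+1$. The entries stabilize, and the limit satisfies both constraints.

Write $R{\bf B}_j=g\,e^{\epsilon_j}$, so that $\epsilon_0=-x$. By (6) and the left invariance of $\nu_s$,

$$R{\bf E}_j=\int ds\,\rho(s)\big[\nu_s\log(e^{-\epsilon_j}v)\big]_{v=1}=-\epsilon_j+\int ds\,\rho(s)\,\langle\nu_s,\log\rangle+\dots$$

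The omitted terms come from commutators containing both $\epsilon_j$ and $\log v$, so their weight exceeds that of $\epsilon_j$. The vector $\langle\nu_s,\log\rangle\in\mathfrak g[[h]]$ is invariant under the adjoint action. It vanishes because $\mathfrak g$ is simple.

Since $e^{\epsilon_{j+1}}=e^{\epsilon_j}e^{R{\bf E}_j}$, the weight of $\epsilon_j$ increases at each step. Lemma 2 gives $\Psi({\bf B}_j)\to\psi_K\,1$ order by order. Each order involves finitely many ranks, so $\Psi({\bf B})=\psi_K\,1$. ∎

The barycenter is still defined through logarithms, and we do not claim that its power-series holonomy converges for all connections. We address convergence next.

## 5. A thickened out loop with a convergent holonomy

In this section we require only the differential constraint. As explained in [1], the algebraic one is not needed to obtain gauge invariant traces.

**Theorem 2.** *For every tube and profile there is a strand series ${\bf X}_*$, independent of $G$ and $V$, with the following properties.*

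1. *It is an extended loop. Its rank one entry is the smooth vector density $\int ds\,\rho(s)X_s^\mu$.*
2. *All its Feynman integrals converge absolutely, and $\Psi({\bf X}_*)=\psi_K\,1$ to all orders in $h$.*
3. *The series $U_A({\bf X}_*)$ converges absolutely for every smooth, compactly supported connection $A$ with values in complex matrices.*
4. *Let $u$ be any smooth gauge transformation equal to a constant $u_\infty$ outside a compact set. Then $U_{A^u}({\bf X}_*)=u_\infty^{-1}U_A({\bf X}_*)\,u_\infty$.*
5. *As the support of $\rho$ shrinks to $s=0$, $U_A({\bf X}_*)$ tends to the ordinary holonomy of $\gamma_0$.*

### 5.1 The construction

Divide the square $[-1,1]^2$ dyadically. A *cell of level $k$* is one of the $4^k$ resulting squares $Q$ for which $\rho(Q)=\int_Q\rho$ is positive. For each cell define

$${\bf M}_Q=\frac1{\rho(Q)}\int_Qds\,\rho(s)\,{\bf X}_s,\qquad\bar{\bf M}_Q=\frac1{\rho(Q)}\int_Qds\,\rho(s)\,{\bf X}_s^{-1},\qquad{\bf D}_Q={\bf I}-{\bf M}_Q\times\bar{\bf M}_Q .$$

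The entries of ${\bf D}_Q$ of ranks zero and one vanish.

Both $g$ and $g^{-1}$ are eigenfunctions of $C$ with eigenvalue $c_V$. Hence, by (5),

$$R{\bf M}_Q=m_Q\,g,\qquad R\bar{\bf M}_Q=m_Q\,g^{-1},\qquad R{\bf D}_Q=1-m_Q^2,\tag{8}$$

where

$$m_Q=\frac1{\rho(Q)}\int_Qds\,\rho(s)\,e^{w(s)a(h)c_V}=1+O(h).$$

We omit the subscript for the cell of level zero.

Equation (8) shows that ${\bf M}\times({\bf I}-{\bf D})^{-1/2}$ reduces to $g$. For $SU(2)$ this is the projection of an averaged holonomy back onto the group, as in lattice link smearing [16]. The square root, however, has a finite radius of convergence.

We avoid the square root by using two identities. The quantity $y_Q=1-m_Q$ satisfies

$$y_Q=\tfrac12(1-m_Q^2)+\tfrac12y_Q^2,\qquad y_Q=\sum_{Q'}p_{Q'}\,y_{Q'} .\tag{9}$$

Here $Q'$ runs over the cells of the next level contained in $Q$, and $p_{Q'}=\rho(Q')/\rho(Q)$. The second identity lets us evaluate the quadratic term of the first on smaller cells, where the holonomies of the strands are closer together.

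Accordingly we define ${\bf S}_Q$ by

$${\bf S}_Q=\tfrac12{\bf D}_Q+\tfrac12\Big(\sum_{Q'}p_{Q'}\,{\bf S}_{Q'}\Big)^{\times2}.\tag{10}$$

To solve (10), start from ${\bf S}_Q^{(0)}=0$ and obtain ${\bf S}^{(j+1)}_Q$ by inserting the ${\bf S}^{(j)}_{Q'}$ on the right. No iterate has a constant term. The identity

$$P^2-P'^2=P(P-P')+(P-P')P'\tag{11}$$

shows by induction that ${\bf S}_Q^{(j+1)}-{\bf S}_Q^{(j)}$ has degree at least $j+1$. The iterates therefore converge to strand series solving (10), and each rank involves only finitely many cells.

Finally we set

$${\bf S}_k=\sum_{Q\text{ of level }k}\rho(Q)\,{\bf S}_Q,$$

$${\bf X}_*={\bf M}\times\Big({\bf I}+\sum_{n\ge0}{\bf S}_0\times{\bf S}_1\times\cdots\times{\bf S}_n\Big).\tag{12}$$

This is a strand series, so it satisfies the differential constraint. The ${\bf S}_k$ start at rank two, so ${\bf X}_*$ agrees with ${\bf M}$ in ranks zero and one. This proves property 1.

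### 5.2 The wavefunction

Absolute convergence was proved in section 3.1. Apply $R$ to (10). By (5) and (8), the series $R{\bf S}_Q$ satisfy

$$R{\bf S}_Q=\tfrac12(1-m_Q^2)+\tfrac12\Big(\sum_{Q'}p_{Q'}\,R{\bf S}_{Q'}\Big)^2 .$$

By (9), the $y_Q$ satisfy the same system. Both families have positive weight.

If all the differences $R{\bf S}_Q-y_Q$ have weight at least $n$, then (11) shows that they all have weight at least $n+1$. Hence $R{\bf S}_Q=y_Q$.

Averaging over the cells of one level gives $R{\bf S}_k=1-m$ for every $k$. Therefore

$$R{\bf X}_*=m\,g\sum_{n\ge0}(1-m)^n=g,$$

and property 2 follows from Lemma 2.

The mechanism is visible at first order. The average ${\bf M}$ contributes $\frac12hc_V(f+\bar w)$, which contains the mean writhe. The term $\frac12{\bf D}$ contributes $-\frac12hc_V\bar w$. Only the linking number $f$ remains.

The construction uses only the strands and their labels, so a diffeomorphism carries the ${\bf X}_*$ of a tube to the ${\bf X}_*$ of its image. By property 2, the wavefunction is invariant under compactly supported isotopies. It is also independent of the profile and of the thickness.

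### 5.3 Convergence and covariance

Fix $A$ and a radius $r>1$. Let $U_s(\lambda)$ be the ordinary holonomy of $\lambda A$ along $\gamma_s$. This matrix and its inverse are entire in $\lambda$ and uniformly continuous on the set $|s|\le1$, $|\lambda|\le r$.

Let $\eta_k$ be the supremum of the operator norm $\|1-U_s(\lambda)U_{s'}(\lambda)^{-1}\|$, taken over $|\lambda|\le r$ and over $s,s'\in{\rm supp}\,\rho$ lying in a common cell of level $k$. Then $\eta_k\to0$. Choose $k_0$ such that $\eta_k\le\frac12$ for all $k\ge k_0$.

We use light letters for holonomies in the connection $\lambda A$. The matrices $M_Q$, $D_Q$ and $S_Q^{(j)}$ are polynomials in averages of $U_s^{\pm1}$, so they are entire in $\lambda$. For a cell of level $k$ we have $\|D_Q\|\le\eta_k$.

On cells of level at least $k_0$, induction on $j$ gives

$$\|S_Q^{(j)}\|\le\tfrac12,$$

because $\frac12\cdot\frac12+\frac12\cdot\frac14<\frac12$. Using (11), with suprema over these cells and over $|\lambda|\le r$,

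$$\sup\|S_Q^{(j+1)}-S_Q^{(j)}\|\le\tfrac12\sup\|S_Q^{(j)}-S_Q^{(j-1)}\| .$$

The iterates therefore converge uniformly on these cells. The finitely many coarser cells are reached from level $k_0$ by at most $k_0$ polynomial steps. Their iterates also converge uniformly and remain bounded.

Let ${\bf X}_*^{(j)}$ be (12) with each ${\bf S}_Q$ replaced by ${\bf S}_Q^{(j)}$ and the sum restricted to $n\le j$. Its holonomy is entire in $\lambda$. Every factor $S_k^{(j)}$ with $k\ge k_0$ has norm at most $\frac12$. The $n$-th term of the sum is thus bounded by a constant times $2^{-n}$, uniformly in $j$ and $\lambda$. Consequently $U_{\lambda A}({\bf X}_*^{(j)})$ converges uniformly on $|\lambda|\le r$ to a function $H(\lambda)$ that is holomorphic in the interior.

By Cauchy's formula, the Taylor coefficients of $H$ are the limits of those of the approximants. But ${\bf X}_*^{(j)}$ agrees with ${\bf X}_*$ in all ranks up to $j$. The coefficient of $\lambda^n$ in $H$ is therefore

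$$X_*^{\mu_1\dots\mu_n}A_{\mu_1}\cdots A_{\mu_n}.$$

Since $r>1$, the series converges absolutely at $\lambda=1$. This proves property 3, and it also shows that

$$U_A({\bf X}_*)=\lim_{j\to\infty}U_A({\bf X}_*^{(j)}).\tag{13}$$

Under $A\to A^u=u^{-1}Au+u^{-1}du$, each $U_s(1)$ is conjugated by $u_\infty$. The same is then true of each approximant. The connection $A^u$ is again smooth and compactly supported, so (13) applies to it as well. This proves property 4, for small and large gauge transformations alike. No branch of a logarithm has been chosen, so the obstruction found in [3] does not arise.

Finally, $\eta_0\to0$ as the support of $\rho$ shrinks to the origin. Once $\eta_0\le\frac12$, induction in (10) gives $\|S_Q\|\le\eta_0$ for every cell. Hence

$$\|U_A({\bf X}_*)-M\|\le\|M\|\,\frac{\eta_0}{1-\eta_0}$$

at $\lambda=1$. Since $M\to U_0(1)$, property 5 follows. This completes the proof of Theorem 2. ∎

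## 6. Conclusions and outlook

The thickened out loop of [1] makes every Chern–Simons coefficient finite, but its second coefficient depends on the mean writhe of the strands. The extended loop (12) removes this dependence to all orders. It also has a convergent, covariant power-series holonomy for all smooth connections of compact support, including the complex ones of the Ashtekar formulation. Its wavefunction is exactly the Kauffman bracket, with the framing supplied by the tube itself.

These results have a definite scope. The expansion in $h$ is formal, the base point is at infinity, and the tube is single and has no self-intersections. The barycenter ${\bf B}$ satisfies the algebraic constraint, while ${\bf X}_*$ has a convergent holonomy. We have not found one object with both properties.

Nor have we studied the Hamiltonian constraint. On ordinary loops it acts at intersections, so a natural next step is to extend Lemma 2 to tubes that meet. One could then compare its action on these states with the counterterm proposed in [1].
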